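\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo,microtype,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\def\reals{{\mathbb R}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\F{\mathcal{F}}
\def\V{\mathcal{V}}
\def\DD{\mathbb{D}}
\def\QQ{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Point--Line Nearest-Neighbor Searching in 3-Space\\ Within the Planar Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $n$ points in $\reals^3$ can be stored in $O^*(n^2)$ space so that the point nearest to a query line or segment is found in $O^*(1)$ time. (The $O^*(\cdot)$ notation hides a factor $n^\eps$, for any fixed $\eps>0$.) We also show that $n$ lines or segments can be stored in $O^*(n)$ space so that the one nearest to a query point is found in $O^*(n^{1/2})$ time. The previous bounds, due to Agarwal, Ezra, and Sharir, were $O^*(n^4)$ space and $O^*(n^{2/3})$ query time, respectively. The new exponents are those known for points and lines in the plane. As consequences, the closest pair between $n$ points and $n$ lines in $\reals^3$ can be computed in $O^*(n^{4/3})$ expected time, and ray shooting amid $n$ balls takes $O^*(1)$ time with $O^*(n^2)$ space. These results come from one covering theorem, which says that a line in $\reals^3$ behaves, in emptiness problems with cylinders and balls, as if it had two degrees of freedom instead of four.
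\end{abstract}

\section{Introduction}

In \emph{nearest-neighbor} (NN) searching, a set $S$ of $n$ objects is preprocessed so that the object closest to a query object can be found quickly. We study the exact Euclidean problem in $\reals^3$, with arbitrary real input, when one of the two objects is a point and the other is a line or a segment. The distance between closed sets $X$ and $Y$ is $\dist(X,Y)=\inf_{x\in X,\,y\in Y}\|x-y\|$.

The problem contains its planar version, and hence \emph{Hopcroft's problem} of detecting an incidence between $m$ points and $n$ lines in the plane. The planar bounds are therefore the natural goal. Since a line has four degrees of freedom in $\reals^3$ and only two in $\reals^2$, one might expect the spatial problem to be harder, and so far all bounds for it have been worse. We show that the gap can be closed.

\subsection{Related work}

In the plane, standard range-searching techniques answer point--line proximity queries in $O^*(n/s^{1/2})$ time with $O^*(s)$ storage, for $n\le s\le n^2$. Hopcroft's problem can be solved in $O^*(m^{2/3}n^{2/3}+m+n)$ time; see Chan and Zheng~\cite{CZ}. Erickson~\cite{Er} proved a matching lower bound for the restricted class of partitioning algorithms.

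In $\reals^3$, the closest earlier work is that of Agarwal, Ezra, and Sharir~\cite{AES}, which builds on~\cite{AE,VD,MS,ShSh}. For line or segment queries amid points, they obtain $O^*(n^{1/2})$ query time with linear storage, and $O^*(1)$ query time with $O^*(n^4)$ storage. For point queries amid lines or segments, they obtain $O^*(n^{2/3})$ query time with linear storage, and $O(\log n)$ query time with $O^*(n^3)$ storage. Among the questions that close their paper are these:
\begin{enumerate}[(i)]
\item For fast line queries amid points, is $O^*(n^3)$ storage enough, or is nearly $n^4$ necessary?
\item For point queries amid lines, does linear storage allow $O^*(n^{1/2})$ query time?
\item For segment queries amid segments, does $O^*(n)$ storage allow $O^*(n^{3/4})$ query time?
\end{enumerate}

The earlier structures decompose a region in the space of lines into simple cells. For the region formed by the lines that avoid $n$ balls, this approach cannot get below the exponent $3$, because that region can have complexity $\Omega(n^3)$~\cite{GL}. The exponent $3$ is the source of the $O^*(n^{2/3})$ query time above, and also appears in the $O^*(n^3)$-size structure of Mohaban and Sharir~\cite{MS} for ray shooting amid spheres.

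\subsection{Our contributions}

Table~\ref{tab:results} lists the results. They answer the three questions above, with two qualifications: our fast queries take $O^*(1)$ time, whereas~\cite{AES} asks for $O(\log n)$, and our small structures have size $O^*(n)$ rather than $O(n)$. The hidden constants grow very quickly as $\eps\to0$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|c|c|}
\hline
Query & Input & Storage & Query time & Theorem & Previous bound\\
\hline
Line, segment & Points & $n^2$ & $1$ & \ref{thm:LP} & storage $n^4$ \cite{AES}\\
Line, segment & Points & $s$ & $n/s^{1/2}$ & \ref{thm:trade} & time $(n/s^{1/4})^{2/3}$ \cite{AES}\\
Ray & Balls & $n^2$ & $1$ & \ref{thm:ray} & storage $n^3$ \cite{MS}\\
Point & Lines, segments & $n$ & $n^{1/2}$ & \ref{thm:PL} & time $n^{2/3}$ \cite{AES}\\
Segment & Segments & $n$ & $n^{3/4}$ & \ref{thm:SS} & time $n^{4/5}$ \cite{AES}\\
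\hline
\end{tabular}
\caption{Results in $\reals^3$. All bounds are in the $O^*(\cdot)$ sense.}
\label{tab:results}
\end{table}

\paragraph{A covering theorem} (Sections~\ref{sec:layer} and~\ref{sec:cover}).
We do not decompose the space of free lines. We construct a family of small subsets of the input, and cover the objects that can conflict with a query by a few of them. The sizes of these subsets obey, almost, the same inequality as the conflict lists of a planar cutting.

Here is the idea. After two parameters of the line are fixed, the problem becomes planar, and the input can be arranged in ordered \emph{layers}. A query that meets few layers is cheap. For one value of the parameters, deleting a small fraction of the input makes every query meet few layers, and a constant-size sample certifies this. If the parameter plane is divided into $K$ cells, the certificate for any one object varies within only $O(\sqrt K)$ of them. By repeating the argument, we get by with keeping an average object in $O(\sqrt K)$ cells, just as if it were a line in the parameter plane.

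The separation of narrow from wide queries, and the use of projections, follow~\cite{AE,AES}. Cutting balls by the vertical plane of a line is from~\cite{MS}. The counting in Lemma~\ref{lem:half} is that of searching with errors~\cite{RMKWS}. The combination of the minimax theorem with $\eps$-nets in Lemma~\ref{lem:complete} goes back to Alon and Kleitman~\cite{AK}.

\paragraph{Line and segment queries amid points} (Section~\ref{sec:LP}).
We reduce the storage for fast queries from $O^*(n^4)$ to $O^*(n^2)$, below the cubic bound asked for in (i). Together with the linear-size structure of~\cite{AES}, this gives the entire planar trade-off.

\paragraph{Point queries amid lines and segments} (Section~\ref{sec:PL}).
Applying the covering theorem with input and queries interchanged gives $O^*(n^{1/2})$ query time.

\paragraph{Segment queries amid segments} (Section~\ref{sec:SS}).
Question (iii) has a short answer that does not need the covering theorem.

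\paragraph{Closest point--line pair} (Section~\ref{sec:CP}).
We improve the $O^*(m^{3/5}n^{4/5}+m+n)$ bound of~\cite{AES} to $O^*(m^{2/3}n^{2/3}+m+n)$, the bound for Hopcroft's problem.

\section{Preliminaries}

\subsection{Semi-algebraic sets, nets, and cuttings}

We use the real RAM in which any semi-algebraic computation on $O(1)$ numbers takes $O(1)$ time. A \emph{measure} is always nonnegative and finitely supported. A set \emph{crosses} $\Delta$ if it meets $\Delta$ but does not contain it, and it is \emph{$A$-free} if it is disjoint from $A$.

A collection of sets has \emph{size} $T$ and \emph{degree} $D$ if all its members are Boolean combinations of sign conditions on the same $T$ polynomials of degree at most $D$. When the dimension and $D$ are fixed, these polynomials realize $T^{O(1)}$ sign patterns, and eliminating $O(1)$ quantifiers yields sets of size $T^{O(1)}$ and degree $O(1)$~\cite{BPR}.

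\begin{lemma}\label{lem:tools}
\begin{enumerate}[(i)]
\item {\rm(Nets~\cite{HW})} For a family of sets of VC-dimension $d$, a probability measure $\mu$, and $k\ge2$, there is a nonempty $A\subseteq\supp\mu$ with $|A|\le k$ such that every $A$-free member has measure $O(d\log k/k)$.
\item {\rm(Cuttings~\cite{CF})} For a probability measure on the lines in $\reals^2$ and $r\ge1$, the plane can be partitioned into $O(r^2)$ relatively open, possibly unbounded simplices, each crossed by lines of total measure at most $1/r$.
\item {\rm(Partitions~\cite{AM,GK})} For $K\ge1$, a measure $\nu$ on $\reals^2$ is a sum of $O(K)$ measures $\nu_i$, each with at most $1/K$ of the total mass, such that $\nu_i$ is supported in a semi-algebraic cell $\Delta_i$ of complexity bounded in terms of $K$, and every semi-algebraic set of complexity $\kappa$ crosses $O_\kappa(\sqrt K)$ of the cells.
\item {\rm(Cell decompositions~\cite{CEGS}; see also~\cite{CGS})} Let $\{\Gamma_x\}$ be a semi-algebraic family of subsets of $\reals^d$. There are a constant $\kappa$ and finitely many semi-algebraic families $\{\Theta_i(x_1,\dots,x_\kappa)\}$ with the following property. For each finite nonempty $N$ and each $z\in\reals^d$, some $\Theta_i(x_1,\dots,x_\kappa)$ with $x_1,\dots,x_\kappa\in N$ contains $z$ and is crossed by no $\Gamma_x$ with $x\in N$.
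\end{enumerate}
\end{lemma}

For (iii), take a polynomial partition of degree $O(\sqrt K)$, cut its zero set into $O(K)$ arcs and points, and repeat a point as a cell if it is too heavy. We also need the theorem on dominating sets in majority tournaments.

\begin{lemma}[Alon et al.~\cite{ABKKW}]\label{lem:maj}
For every $\kappa$ there is a $\kappa'$ with the following property. Given $2\kappa+1$ linear orders on a finite set, there is a subset $\mathcal D$ of at most $\kappa'$ elements such that each element outside $\mathcal D$ precedes some single element of $\mathcal D$ in at least $\kappa+1$ of the orders.
\end{lemma}

\subsection{Search schemes}

Let $\DD$ be a semi-algebraic space of \emph{objects} and $\QQ$ one of \emph{ranges}, with a semi-algebraic relation ``$x$ meets $y$''. A range is $N$-free if it meets no object of $N$. Fix $\alpha>1$ and $\beta>0$. Let $S\subset\DD$ be finite, with uniform probability measure $\mu$.

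A \emph{scheme} for $S$ of \emph{cost} $\theta$ consists of a set $N\subseteq S$, a set $G\subseteq\QQ$ of \emph{served} ranges, and a list of pairs $(F_j,G_j)$, with $F_j\subseteq\DD$ and $G_j\subseteq\QQ$, such that:
\begin{description}
\item[(S1)] If $y\in G$ is $N$-free and $x\in\DD$ meets $y$, then $(x,y)\in F_j\times G_j$ for some $j$.
\item[(S2)] $\sum_j\mu(F_j)^\alpha\le\theta$.
\item[(S3)] $\sum_{j:\,y\in G_j}\mu(F_j)^\beta\le\theta$ for every $y\in\QQ$.
\end{description}
The scheme is \emph{complete} if $G=\QQ$. It has size $T$ and degree $D$ if its sets do, and if $|N|$ and the length of the list are at most $T$.

Complete schemes define a tree. A node $v$ has a set $S_v$ and a scheme for it, with sample $N_v$, and its children are the nonempty sets $S_v\cap F_j$. A node of constant size is a leaf, with $N_v=S_v$. A \emph{search} picks an $N_v$-free range $y$ at each visited node $v$ and enters the children with $y\in G_j$. By (S1), these children contain all objects of $S_v$ that meet $y$.

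\begin{lemma}\label{lem:tree}
Let $T,D,n_0$ be constants, and suppose that every subset of $S$ with at least $n_0$ objects has a complete scheme of size $T$, degree $D$, and cost $1/4$. Put $n=|S|$. Then a tree can be built, in $O(|S_v|)$ expected time per node, such that $\sum_v|S_v|^\alpha\le2n^\alpha$, and $\sum|S_v|^\beta\le 2n^\beta$ over the nodes visited by any search. In particular, storage and expected preprocessing time are $O(n^\alpha)$, and a search takes $O(n^\beta)$ time.
\end{lemma}

\begin{proof}
At a node $v$, draw a random subset $S'\subseteq S_v$ of sufficiently large constant size. Find a complete scheme for $S'$ of size $T$, degree $D$, and cost $1/4$. This takes $O(1)$ time by quantifier elimination: there are finitely many choices for $N$, for the Boolean formulas, and for the sets $F_j\cap S'$, and the other requirements are first-order conditions on the coefficients of the polynomials.

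Condition (S1) holds for all objects, so it holds for $S_v$. Sets of size $T$ and degree $D$ have bounded VC-dimension. Hence, with probability at least $1/2$, the measures of all of them in $S'$ and in $S_v$ are so close that the cost for $S_v$ is at most $1/2$. We check this in linear time and repeat if necessary. Both sums then decrease by a factor of $2$ from each level to the next.
\end{proof}

It suffices to serve half of the ranges with respect to any given distribution.

\begin{lemma}\label{lem:complete}
Fix $S$ and a constant $D$. Suppose that for every probability measure $\nu$ on $\QQ$ there is a scheme of size $T\ge2$, degree $D$, and cost $\theta$ with $\nu(G)\ge1/2$. Then there is a complete scheme of size $O(T\log T)$, degree $D$, and cost $O(\theta\log T)$.
\end{lemma}

\begin{proof}
Let $Y\subset\QQ$ be finite. By the minimax theorem, there is a distribution on finitely many of the schemes under which every $y\in Y$ is served with probability at least $1/2$. Associate with $y$ the set of these schemes that serve it. Any $t$ schemes use $tT$ polynomials, which have $(tT)^{O(1)}$ sign patterns, so this set system has VC-dimension $O(\log T)$. By the $\eps$-net theorem~\cite{HW}, some $O(\log T)$ schemes together serve all of $Y$. Unite their samples and their served sets, and concatenate their lists. This gives a scheme $\Sigma_Y$ that serves $Y$ and has the required size and cost.

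Now take a limit of the $\Sigma_Y$ along an ultrafilter that contains $\{Y\mid y\in Y\}$ for each $y\in\QQ$. The sample and the Boolean formulas have finitely many possible values, so they are constant along the ultrafilter. Each instance of (S1)--(S3) involves finitely many points, so the pointwise limit is a complete scheme with the same bound on its cost.

It remains to bound its size. Consider a limit of the sign functions of polynomials $P_Y$ from a linear space of dimension $M$. If $P_Y=0$ along the ultrafilter, the limit is $0$. Otherwise let $P$ be the limit of $P_Y/\|P_Y\|$. Where $P\ne0$, the limit sign is the sign of $P$. On $\{P=0\}$, we may subtract from $P_Y$ its component along $P$ and continue in dimension $M-1$. Thus the limit sign is determined by the signs of $M=O(1)$ polynomials of degree at most $D$. (This is an elementary case of the definability of types over $\reals$~\cite{MaS}.)
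\end{proof}

\section{Layered Systems}\label{sec:layer}

A \emph{layered system} with constant $\kappa$ consists of the following data.
\begin{itemize}
\item A set $X$ of \emph{sites}, partitioned into at most $k$ linearly ordered \emph{layers}, $k\ge2$.
\item A set $Y$ of \emph{probes}. Each probe $y$ has a \emph{cap} $C_y\subseteq X$ and a \emph{parameter} $\pi(y)$ in a set $\Omega\subseteq\reals^2$. We call $y$ \emph{$N$-free} if $C_y$ is.
\item \emph{Virtual caps} $V_\tau(\pi)\subseteq X$, for $\pi\in\Omega$. The index $\tau$ consists of $\kappa$ sites and one of $\kappa$ labels. It is \emph{over $N$} if these sites belong to $N$.
\end{itemize}
Sites and probes are points in spaces of constant dimension. We require:
\begin{description}
\item[(L1)] For each label, the condition $x\in V_\tau(\pi)$ is given by a semi-algebraic predicate of complexity at most $\kappa$ in $x$, $\pi$, and the sites of $\tau$.
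\item[(L2)] For $V=V_\tau(\pi)$ and $V'=V_{\tau'}(\pi)$, no $\kappa+1$ sites in strictly increasing layers lie alternately in $V\setminus V'$ and in $V'\setminus V$.
\item[(L3)] If $N\subseteq X$ is finite and nonempty and $y$ is $N$-free, then $C_y$ is covered by $\kappa$ layers and $\kappa$ virtual caps $V_\tau(\pi(y))$ that are $N$-free and have $\tau$ over $N$.
\end{description}

Fix $0<\delta<1/2$ and a measure $\mu$ on $X$ of mass at most $1$. A \emph{block} is a union of consecutive layers. Our goal is to show that, apart from a few layers per probe, the caps can be covered as if the sites were lines in the parameter plane.

\subsection{One parameter value}

\begin{lemma}\label{lem:static}
Let $\V$ be a finite family of virtual caps with the same parameter, and let $g$ disjoint blocks be given. There is a union $Z$ of at most $\kappa'g^{2\kappa+1}$ members of $\V$ such that $V\setminus Z$ meets at most $2\kappa$ of the blocks, for every $V\in\V$.
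\end{lemma}

\begin{proof}
By (L2), two members of $\V$ have traces that are comparable under inclusion on all but at most $\kappa$ blocks. For each block, order $\V$ linearly so that a strictly smaller trace comes earlier. Apply Lemma~\ref{lem:maj} to each set of $2\kappa+1$ blocks, and let $Z$ be the union of all the caps selected.

Suppose that $V\setminus Z$ meets $2\kappa+1$ blocks. Then $V$ was not selected, so a selected cap $V'$ follows $V$ in the orders of $\kappa+1$ of these blocks. On one of them the two traces are comparable, so the trace of $V$ is contained in $V'\subseteq Z$. This is a contradiction.
\end{proof}

\subsection{Many parameter values}

Put $\kappa_1=2\kappa^2+\kappa$ and $\eta=\delta/4$, and choose an integer $g$ with $g^\delta\ge2\kappa_1$. Let $K$ be a large constant, to be fixed later. The constants $C$ and $C'$ below depend on $\kappa$ and $\delta$, \emph{but not on $K$}. Let $\Delta_1,\dots,\Delta_m$, with $m=O(K)$, be cells as in Lemma~\ref{lem:tools}(iii). We intersect them with $\Omega$ and discard the empty ones.

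\begin{lemma}\label{lem:filter}
Let $W\subseteq X$, and let $g$ disjoint blocks be given. There are a set $N_W\subseteq\supp\mu$ of constant size and sets $W_1,\dots,W_m\subseteq W$ such that:
\begin{enumerate}[(a)]
\item $\sum_{i\in I}\mu(W_i)\le(\eta|I|+C\sqrt K)\,\mu(W)$ for every $I\subseteq\{1,\dots,m\}$.
\item If $y$ is $N_W$-free and $\pi(y)\in\Delta_i$, then $C_y\cap(W\setminus W_i)$ meets at most $\kappa_1$ of the blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu(W)=0$, take $W_i=W$ for all $i$. Otherwise, by (L1) and Lemma~\ref{lem:tools}(i), there is a nonempty $N_W\subseteq W\cap\supp\mu$, whose size is bounded in terms of $\kappa$ and $\delta$ only, such that every $N_W$-free virtual cap $V$ satisfies
\[
\mu(V\cap W)\le \frac{\eta\,\mu(W)}{\kappa'g^{2\kappa+1}}.
\]
Call a site $x$ \emph{steady} on $\Delta_i$ if, for each $\tau$ over $N_W$, the truth value of $x\in V_\tau(\pi)$ is the same for all $\pi\in\Delta_i$. By (L1), each site is unsteady on $O(\sqrt K)$ cells, where the constant does not depend on $K$.

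If some site of $N_W$ is unsteady on $\Delta_i$, put $W_i=W$. This happens for $O(\sqrt K)$ indices. For any other $i$, pick $\pi_i\in\Delta_i$, and apply Lemma~\ref{lem:static} to the $N_W$-free caps $V_\tau(\pi_i)$ with $\tau$ over $N_W$. The resulting set $Z_i$ has $\mu(Z_i\cap W)\le\eta\mu(W)$. Let $W_i$ consist of the sites of $W$ that lie in $Z_i$ or are unsteady on $\Delta_i$. Then (a) holds.

For (b), we may assume that $N_W$ is steady on $\Delta_i$. Cover $C_y$ as in (L3), and let $V_\tau(\pi(y))$ be one of the virtual caps used. By steadiness, $V_\tau(\pi_i)$ is also $N_W$-free, and
\[
V_\tau(\pi(y))\cap(W\setminus W_i)\subseteq V_\tau(\pi_i)\setminus Z_i .
\]
The right-hand side meets at most $2\kappa$ blocks. The $\kappa$ virtual caps and $\kappa$ layers thus account for at most $\kappa_1$ blocks.
\end{proof}

The next step passes from $g$ blocks to the individual layers. We refer to the sites in the sets $N_W$ as \emph{references}.

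\begin{lemma}\label{lem:half}
Let $W\subseteq X$, and let $I\subseteq\{1,\dots,m\}$ have $|I|\ge C\sqrt K/\eta$. There are $O(k)$ references and sets $W^*_i\subseteq W$, for $i\in I$, such that
\[
\sum_{i\in I}\mu(W^*_i)\le\tfrac12|I|\,\mu(W),
\]
and $C_y\cap(W\setminus W^*_i)$ meets $O(k^{2\delta})$ layers whenever $y$ is free of the references and $\pi(y)\in\Delta_i$.
\end{lemma}

\begin{proof}
Add empty layers so that their number is $g^h\le gk$, with $h\ge1$, and make them the leaves of a complete $g$-ary tree. At each internal node, apply Lemma~\ref{lem:filter} to the sites of $W$ below the node, with its children as blocks. Call a site \emph{bad for $i$} at the node if it lies in the $i$th set produced there. Let $W_i^*$ consist of the sites that are bad for $i$ at more than $\delta h$ of the $h$ ancestors of their layer.

By (a), on each level of the tree the bad sets have total measure at most $2\eta|I|\mu(W)$, summed over $i\in I$. Hence
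\[
\sum_{i\in I}\mu(W_i^*)\le \frac{h\cdot2\eta|I|\mu(W)}{\delta h}=\tfrac12|I|\,\mu(W).
\]
Now fix $y$ and $i$. At each node, mark the children that contain a site of $C_y\cap W$ that is not bad for $i$ at that node. By (b), at most $\kappa_1$ children are marked. The path to the layer of any site in $C_y\cap(W\setminus W_i^*)$ enters an unmarked child at most $\delta h$ times. The number of such paths is at most
\[
2^h\kappa_1^h\,g^{\delta h}\le g^{2\delta h}=O(k^{2\delta}).\qedhere
\]
\end{proof}

Lemma~\ref{lem:half} halves the number of cells in which a site is kept, on average. To iterate it, we group the sites by the set of cells in which they are still kept.

\begin{lemma}\label{lem:step}
Let $U\subseteq X$. There are $O(k)$ references and sets $U_1,\dots,U_m\subseteq U$ such that
\[
\sum_i\mu(U_i)\le C'\sqrt K\,\mu(U),
\]
and $C_y\cap(U\setminus U_i)$ meets $O(k^{2\delta})$ layers whenever $y$ is free of the references and $\pi(y)\in\Delta_i$. The constants in the two $O(\cdot)$ bounds depend on $K$.
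\end{lemma}

\begin{proof}
Each $x\in U$ carries a \emph{pattern} $I(x)$, initially $\{1,\dots,m\}$. In one round we do the following for every $I$ with $|I|\ge C\sqrt K/\eta$. Apply Lemma~\ref{lem:half} to $I$ and to the set $W$ of sites whose pattern at the start of the round is $I$. Then, for $x\in W$ and $i\in I$, delete $i$ from $I(x)$ unless $x\in W_i^*$.

A round replaces $\Phi=\sum_x\mu(x)|I(x)|$ by at most $\Phi/2+(C\sqrt K/\eta)\mu(U)$. After $\lceil\log_2m\rceil$ rounds, $\Phi\le(2C\sqrt K/\eta+1)\mu(U)$. Put $U_i=\{x\in U\mid i\in I(x)\}$. A site of $U\setminus U_i$ lost the index $i$ in one of at most $2^m\lceil\log_2m\rceil$ applications of Lemma~\ref{lem:half}, and each application contributes $O(k^{2\delta})$ layers.
\end{proof}

Recursion now gives the main result of this section.

\begin{lemma}[Layer lemma]\label{lem:layer}
Let $\nu$ be a measure on $Y$ and let $R\ge2$. There are
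\begin{itemize}
\item a set $N\subseteq\supp\mu$ of $(kR)^{O(1)}$ sites,
\item a family $\F$ of $O(R^{2+\delta})$ subsets of $X$, each of measure $O(R^{-1+2\delta})$, and
\item a set $G\subseteq Y$ with $\nu(Y\setminus G)\le R^{-\delta}\nu(Y)$, and a map $y\mapsto F(y)$ from $G$ to $\F$,
\end{itemize}
such that $C_y\setminus F(y)$ meets $O(k^{2\delta}\log R)$ layers for every $N$-free $y\in G$. If $Y$, $\Omega$, and the layers have size $k^{O(1)}$ and degree $O(1)$, then $\F$, $G$, and the fibers of the map have size $(kR)^{O(1)}$ and degree $O(1)$.
\end{lemma}

\begin{proof}
Round $R$ up to $K^{L/2}$, for an integer $L$. We build a tree of depth $L$. Each node has a set $U\subseteq X$ and a measure on $\Omega$; at the root these are $X$ and the image of $\nu$ under $\pi$. At an internal node, apply Lemma~\ref{lem:tools}(iii) to its measure, and then Lemma~\ref{lem:step} to $U$. The $i$th child receives $U_i$, the $i$th summand of the measure, and the cell $\Delta_i$. Let $N$ consist of all references used.

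Choose $K$ so large that $m\le K^{1+\delta/2}$ and $C'\le K^{\delta/2}$. Then there are at most $R^{2+\delta}$ leaves. Each carries at most $R^{-2}$ of the mass of $\nu$, and their site sets have total measure at most $R^{1+\delta}$. Call a leaf \emph{heavy} if its site set has measure greater than $R^{-1+2\delta}$. There are at most $R^{2-\delta}$ heavy leaves, so they carry at most $R^{-\delta}$ of the mass of $\nu$.

Let $\F$ consist of the site sets of the other leaves. Put $y$ in $G$ if $\pi(y)$ lies in all cells on the path to one of these leaves, and let $F(y)$ be the site set of the first such leaf. Lemma~\ref{lem:step}, applied at the $L=O(\log R)$ nodes of that path, bounds the number of layers met by $C_y\setminus F(y)$.

All sets constructed are Boolean combinations of the given sets and of $(kR)^{O(1)}$ sets of constant complexity, which come from cells, virtual caps, and steadiness conditions. This proves the last claim.
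\end{proof}

\section{A Covering Theorem for Cylinders and Balls}\label{sec:cover}

From now on, until Section~\ref{sec:SS}, \emph{segments} include rays and lines. We consider two settings.
\begin{description}
\item[(P)] A site is a point. A probe is a segment $e$ with a radius $\rho$, and its cap consists of the points at distance less than $\rho$ from $e$.
\item[(B)] A site is an open ball. A probe is a segment $e$, and its cap consists of the balls that meet $e$.
\end{description}
In both settings a site $x$ has a center $p_x$, and
\[
x\in C_y\iff\dist^2(p_x,e)<w_x+w_y .
\]
In (P), $w_x=0$ and $w_y=\rho^2$. In (B), $w_x$ is the squared radius and $w_y=0$.

\begin{theorem}\label{thm:cover}
Let $0<\eps\le1$, let $k$ be sufficiently large, and put $\theta=k^{-\eps/2}$. Let $\mu$ and $\nu$ be probability measures on the sites and on the probes. In setting {\rm(P)}, assume that every plane has $\mu$-measure at most $1/k$. Then there are a set $N\subseteq\supp\mu$, a set $G$ of probes, and a list of sets $F$ of sites, each with a set $G_F$ of probes and a number $\omega_F$, such that $\mu(F)\le\omega_F$, $k^{-O(1)}\le\omega_F\le1$, and:
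\begin{description}
\item[(C0)] $\nu(G)\ge1-\theta$.
\item[(C1)] If $y\in G$ is $N$-free, then $C_y\subseteq\bigcup\{F\mid y\in G_F\}$.
\item[(C2)] $\sum_F\omega_F^{2+\eps}\le\theta$.
\item[(C3)] $\sum_{F:\,y\in G_F}\omega_F^{\eps}\le\theta$ for every probe $y$.
\end{description}
The set $N$ and the list have $k^{O(1)}$ elements, and all sets have size $k^{O(1)}$ and degree $O(1)$. The constants depend only on $\eps$.
\end{theorem}

Note that (C1) covers all sites of $C_y$, including those outside $\supp\mu$. The rest of this section proves the theorem. We say that $y$ \emph{uses} $F$ if $y\in G_F$. Only $N$-free probes of $G$ will use any sets.

\subsection{Reduction to layers}

\paragraph{Normalization.}
Divide the directions into $O(1)$ cones and treat each cone separately. In a suitable orthonormal frame, the line $\ell$ that supports $e$ consists of the points $(t,\,at+c,\,bt+d)$, with $|a|,|b|\le1/2$. For a site with center $p=(p_1,p_2,p_3)$, put
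\[
\xi=p_2-ap_1,\qquad \zeta=p_3-bp_1,\qquad v_1=\xi-c,\qquad v_2=\zeta-d .
\]
The site is in the \emph{top sector} of the probe if $v_2\ge|v_1|$. Rotating the frame by right angles about its first axis gives four sectors that cover all sites. So it suffices to cover the part of $C_y$ in the top sector, at the price of a constant factor.

Parametrize $\ell$ by arc length $s$, in the direction $(1,a,b)$. The \emph{foot} $s_x$ of a site is the position of the orthogonal projection of $p_x$ on $\ell$. The order of two feet depends only on $(a,b)$.

By Lemma~\ref{lem:tools}(i), choose $A\subseteq\supp\mu$, with $|A|\le k$, such that every $A$-free set in the two families of constant complexity used next has measure $O(\log k/k)$. We include $A$ in $N$. The feet of $A$ cut $\ell$ into at most $2k+1$ \emph{slots}, each a point or an open interval. A slot is \emph{full} if it is contained in $e$.

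\paragraph{Ball lists.}
Lift each site to $(p_x,\|p_x\|^2-w_x)\in\reals^4$. By the Upper Bound Theorem, the convex hull of the lifted $A$, extended vertically upward, is an intersection of $O(k^2)$ closed halfspaces. Their complements define $O(k^2)$ sets of sites, the \emph{ball lists}. They are $A$-free, so each has measure $O(\log k/k)$. An $A$-free open halfspace that is lower or vertical misses the extended hull. By Helly's theorem, it is covered by four ball lists.

\begin{lemma}\label{lem:slot}
Let $y$ be $A$-free. The sites of $C_y$ with feet in any one slot are covered by $O(1)$ ball lists. So are the sites of $C_y$ whose feet are not in full slots.
\end{lemma}

\begin{proof}
A site of $C_y$ whose foot is outside $e$ satisfies $\|p_x-q\|^2<w_x+w_y$ for an endpoint $q$ of $e$. This inequality defines a lower halfspace that is contained in $C_y$ and hence is $A$-free.

At most two slots meet $e$ without being full. So it remains to cover the sites of $C_y$ with feet in $J\cap e$, for one slot $J$. If $J$ is unbounded, the condition $s_x\in J$ defines an $A$-free vertical halfspace. Otherwise let $[s_1,s_2]$ be the closure of $J\cap e$, and consider the inequality
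\begin{equation}\label{eq:ball}
\dist^2(p_x,\ell)+(s_x-s_1)(s_x-s_2)<w_x+w_y .
\end{equation}
It defines a lower halfspace, because $\dist^2(p_x,\ell)+s_x^2$ is the squared distance from $p_x$ to a fixed point. It holds for all the sites to be covered. For $x\in A$ we have $s_x\notin(s_1,s_2)$, so the product in~\eqref{eq:ball} is at least the squared distance from $s_x$ to $[s_1,s_2]\subseteq e$. The left-hand side is then at least $\dist^2(p_x,e)\ge w_x+w_y$. Thus the halfspace is $A$-free.
\end{proof}

\paragraph{Strip lists (setting (P) only).}
Regard $\xi=p_2-ap_1$ as a line in the $(a,\xi)$-plane, dual to the site. Form the vertical decomposition of the arrangement of the lines dual to $A$, within $|a|\le1/2$. Each of its $O(k^2)$ closed trapezoids defines a \emph{strip list}, consisting of the sites whose dual lines meet it. Those that meet its interior form an $A$-free set. The others pass through one of its vertices, so the corresponding sites lie in at most four planes. Hence each strip list has measure $O(\log k/k)$.

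For a given $a$, the $\xi$-values of $A$ cut the $\xi$-axis into points and open intervals, the \emph{$\xi$-slots}. The sites in one $\xi$-slot belong to a single strip list.

\paragraph{Classes.}
Put $r=\lceil k^{3/\eps}\rceil$. We construct three planar cuttings.

The first lies in the $(a,b)$-plane. A site $x$ defines at most $2k$ lines there, along which it has the same foot, or the same $\xi$-value, as a site of $A$. Give each of them weight $\mu(x)$. Lemma~\ref{lem:tools}(ii) yields $O(k^2r^2)$ cells such that, for each cell, the sites that have a line crossing it have measure at most $1/r$. Call these sites \emph{undecided} for the cell. Clip the cells to $|a|,|b|\le1/2$, refine them by the $O(k^2)$ lines defined by the sites of $A$, and triangulate. This gives $O(k^6r^2)$ subcells. On a subcell, both orders of $A$ are fixed, and so are the slot and the $\xi$-slot of each site that is not undecided.

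The top sector is defined by
\[
p_3-p_2-(b-a)p_1-(d-c)\ge0,\qquad p_3+p_2-(b+a)p_1-(d+c)\ge0 .
\]
For a fixed site, each inequality defines a halfplane in a plane of two parameters of $\ell$. The second and third cuttings lie in these two planes. Each has $O(r^2)$ cells, and again the undecided sites of each cell have measure at most $1/r$.

We add all $O(k^2r^2)$ sets of undecided sites to the list. Each probe uses the three that belong to its cells.

The \emph{class} of a probe consists of its subcell $\sigma$ in the first cutting, its cells in the other two, and its range of full slots. There are $O(k^8r^6)$ classes. Fix one, and let $Y$ be its set of probes. Let $X$ be the set of sites that are not undecided for any of the three cells, lie in the top sector, and have their feet in full slots. These conditions do not depend on the choice of $y\in Y$. By Lemma~\ref{lem:slot}, it remains to cover $C_y\cap X$. For $x\in X$ and $y\in Y$,
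\begin{equation}\label{eq:line}
x\in C_y\iff\dist^2(p_x,\ell)<w_x+w_y .
\end{equation}

\subsection{Each class is a layered system}

We now verify (L1)--(L3) for $X$ and $Y$, with caps $C_y\cap X$, at most $2k+1$ layers, and an absolute constant $\kappa$.

\paragraph{Setting (P).}
The parameter is $\pi=(a,b)\in\sigma$, and the layers are the $\xi$-slots. For a given $\pi$, each site is a point $(\xi,\zeta)$ in a plane, and
\[
\dist^2(p,\ell)=Q(v_1,v_2):=v_1^2+v_2^2-\frac{(av_1+bv_2)^2}{1+a^2+b^2}.
\]
In the top sector, $\partial Q/\partial v_2\ge2v_2\bigl(1-|b|(|a|+|b|)\bigr)\ge0$. For $z=(a,b,c,d,\rho)$, let
\[
E_z=\{(\xi,\zeta)\mid Q(\xi-c,\zeta'-d)<\rho^2\text{ for some }\zeta'\ge\zeta\},
\]
an ellipse together with everything below it. By~\eqref{eq:line} and the monotonicity of $Q$, a site of $X$ is in the cap of a probe of $Y$ with data $z$ if and only if its point lies in $E_z$.

Let $\Gamma_x\subseteq\reals^5$ be the set of $z$ for which the point of $x$ lies in $E_z$, and apply Lemma~\ref{lem:tools}(iv). For a cell $\Theta=\Theta_i(x_1,\dots,x_\kappa)$, with index $\tau$, let $V_\tau(\pi)$ consist of the sites of $X$ whose points lie in
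\[
E_\tau(\pi)=\bigcup\{E_z\mid z\in\Theta,\ z\text{ has first coordinates }\pi\}.
\]
Condition (L1) is clear. If $y$ is $N$-free, for $N\subseteq X$, then the cell that contains its data $z$ misses every $\Gamma_x$ with $x\in N$. The corresponding virtual cap is $N$-free and contains $C_y\cap X$, which gives (L3).

Each $E_\tau(\pi)$ is closed under moving downward, so two such sets have comparable intersections with any vertical line. The values of $\xi$ at which the first intersection is strictly larger form a semi-algebraic set of constant complexity, hence $O(1)$ intervals. Sites in increasing layers have increasing $\xi$, so (L2) follows.

\paragraph{Setting (B).}
The parameter is $\pi=(a,c)$, which specifies the vertical plane $\Pi$ through $\ell$. The layers are the slots. Within $\Pi$, let $u(\phi)$ be the unit vector of inclination $\phi$ and $n(\phi)$ its upward unit normal, so that $n'=-u$. The inclinations that correspond to directions in $\sigma$ form an interval; let $J$ be its closure. We let $\Omega$ consist of the parameters for which $J$ is nonempty. For a ball $x$, put
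\[
f_x(\phi)=n(\phi)\cdot p_x-r_x,
\]
where $r_x$ is the radius of the open disk $x\cap\Pi$. Put $f_x=+\infty$ if this disk is empty.

The line $\ell$ is given in $\Pi$ by $n(\phi)\cdot p=h$, for some $\phi\in J$ and $h\in\reals$. The vector $n(\phi)$ is a positive multiple of $(-b,-ab,1+a^2)$. So for $x\in X$, the quantity $n(\phi)\cdot p_x-h$ is a positive multiple of $(1+a^2)v_2-abv_1$, which is nonnegative in the top sector. Thus the center of the disk is not below $\ell$, and by~\eqref{eq:line},
\[
C_y\cap X=\{x\in X\mid f_x(\phi)<h\}.
\]
For a nonempty disk, $f_x'(\phi)=-u(\phi)\cdot p_x$. Therefore:
\begin{equation}\label{eq:mono}
\text{if $x$ is in an earlier layer than $x'$, then $f_x'\ge f_{x'}'$ throughout $J$.}
\end{equation}

The virtual caps are the sets $\{x\in X\mid f_x(\phi)<f_{x_1}(\phi)\}$. Here $\phi$ is an endpoint of $J$, or one of the at most two isolated roots of $f_{x_1}=f_{x_2}$ in $J$. The label says which, and the cap is empty if that root does not exist. Angles can be replaced by slopes, so (L1) holds.

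For (L2), let $V=\{f_x(\phi)<h\}$ and $V'=\{f_x(\phi')<h'\}$. If $h$ or $h'$ is infinite, the caps are nested. Otherwise $f_x(\phi')-f_x(\phi)$ is greater than $h'-h$ on $V\setminus V'$ and less than $h'-h$ on $V'\setminus V$. By~\eqref{eq:mono}, this difference is monotone along the layers, so no three sites alternate.

For (L3), let $y$ be $N$-free, with inclination $\phi$, and let $x_1\in N$ minimize $f_x(\phi)$ over $N$. Every $x\in C_y\cap X$ has $f_x(\phi)<f_{x_1}(\phi)$. If $f_{x_1}=+\infty$, the $N$-free virtual cap $\{f_x<+\infty\}$ contains all these sites. Otherwise let $[\phi_1,\phi_2]\subseteq J$ be the maximal interval around $\phi$ on which $x_1$ is a minimizer. Then $\{f_x(\phi_j)<f_{x_1}(\phi_j)\}$, for $j=1,2$, are $N$-free virtual caps with indices over $N$. If $x\in C_y\cap X$ is not in the layer of $x_1$, then $f_x-f_{x_1}$ is monotone by~\eqref{eq:mono}. It is negative at $\phi$, hence also at $\phi_1$ or at $\phi_2$. So these two virtual caps and the layer of $x_1$ cover $C_y\cap X$.

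\subsection{Completing the proof of Theorem~\ref{thm:cover}}

Apply Lemma~\ref{lem:layer} to every class, with the restrictions of $\mu$ and $\nu$, and with
\[
\delta=\eps/14,\qquad R=(k^9r^6)^{2/\eps}.
\]
Add all the references to $N$ and all the families $\F$ to the list. Let $G$ consist of the probes that belong to the set $G$ of that lemma for each of their four sectors. Then $\nu(G)\ge1-4R^{-\delta}$, and $R^{-\delta}\le1/k$, which gives (C0).

For each sector, an $N$-free probe $y\in G$ uses three sets of undecided sites, $O(1)$ ball lists for the feet that are not in full slots, and the set $F(y)$. The rest of its cap lies in $O(k^{2\delta}\log k)$ layers. For each of these layers it uses one strip list in setting (P), and $O(1)$ ball lists, given by Lemma~\ref{lem:slot}, in setting (B). This proves (C1).

Let $\omega_F$ be the upper bound on $\mu(F)$ obtained above. The three kinds of sets contribute as follows.
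\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
Sets & Number & $\omega_F$ & Used by one probe\\
\hline
Ball and strip lists & $O(k^2)$ & $O(\log k/k)$ & $O(k^{\eps/7}\log k)$\\
Undecided sites & $O(k^2r^2)$ & $1/r$ & $O(1)$\\
From Lemma~\ref{lem:layer} & $O(k^8r^6R^{2+\delta})$ & $O(R^{-1+2\delta})$ & $O(1)$\\
\hline
\end{tabular}
\end{center}
Since $2+\delta-(1-2\delta)(2+\eps)\le7\delta-\eps=-\eps/2$, the sum in (C2) is at most
\[
k^{-\eps+o(1)}+O(k^2r^{-\eps})+O(k^8r^6R^{-\eps/2})=k^{-\eps+o(1)}+O(1/k).
\]
The sum in (C3) is at most $k^{-6\eps/7+o(1)}+O(1/k)$. Both are less than $\theta$ for large $k$.

Finally, $r$ and $R$ are $k^{O(1)}$. Whether a probe's cap meets a layer outside $F(y)$, and whether $O(1)$ given lists cover that part of the cap, are first-order conditions on sets of size $k^{O(1)}$ and degree $O(1)$. We let the probe use the first valid choice of lists. Quantifier elimination then gives the stated bounds for the sets $G_F$. \qed

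\section{Line and Segment NN Queries amid Points}\label{sec:LP}

Let $S$ be a set of $n$ points in $\reals^3$. We may assume that no four are coplanar. Indeed, we can perturb $S$ symbolically, and a nearest neighbor after an infinitesimal perturbation is also one before it.

\paragraph{Data structure.}
We use setting (P), with sites as objects and probes as ranges, and put $\alpha=2+\eps$ and $\beta=\eps$. Let $\mu$ be uniform on a subset of $S$ with at least $3k$ points, so that every plane has measure at most $1/k$. For every $\nu$, the pairs $(F,G_F)$ of Theorem~\ref{thm:cover} form a scheme of size $k^{O(1)}$ and cost $k^{-\eps/2}$ with $\nu(G)\ge1/2$. By Lemma~\ref{lem:complete}, there is a complete scheme of cost $O(k^{-\eps/2}\log k)$. This is at most $1/4$ when $k$ is a large enough constant. We build the tree of Lemma~\ref{lem:tree}.

\paragraph{Query procedure.}
Let $e$ be the query segment. At a node $v$, compute $\rho=\dist(e,N_v)$ and continue the search with the $N_v$-free probe $(e,\rho)$. Each point of $S_v$ that is closer to $e$ than all of $N_v$ lies in a visited child. So the closest of the sample points examined is a nearest neighbor. We have proved:

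\begin{theorem}\label{thm:LP}
A set of $n$ points in $\reals^3$ can be preprocessed, in $O^*(n^2)$ expected time, into a data structure of size $O^*(n^2)$ that returns a point nearest to a query line or segment in $O^*(1)$ time.
\end{theorem}

\paragraph{Trade-off.}
By~\cite[Sections 3.1--3.3]{AES}, a set of $t$ points can be preprocessed, in $O(t\log t)$ expected time and $O(t)$ space, for line and segment NN queries in $O^*(t^{1/2})$ time. Put $t=n^2/s$, stop our recursion at sets of at most $t$ points, and store that structure for them. By Lemma~\ref{lem:tree}, the nodes with more than $t$ points, and hence also their children, have total size $O(n^{2+\eps}/t^{1+\eps})=O^*(s)$. A search visits $O((n/t)^\eps)$ of them. This gives:

\begin{theorem}\label{thm:trade}
For $n\le s\le n^2$, line and segment NN queries amid $n$ points in $\reals^3$ can be answered in $O^*(n/s^{1/2})$ time, with $O^*(s)$ storage and expected preprocessing time.
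\end{theorem}

\paragraph{Ray shooting.}
Build the same tree in setting (B), for a set of balls; no general position is needed. At a node $v$, truncate the query ray where it first enters a ball of $N_v$. If that happens at its origin, we are done. Otherwise the truncated ray is an $N_v$-free segment, and it meets every ball that the ray enters earlier.

\begin{theorem}\label{thm:ray}
A set of $n$ open balls in $\reals^3$, of arbitrary radii and possibly intersecting, can be preprocessed, in $O^*(n^2)$ expected time and space, so that the first ball met by a query ray is found in $O^*(1)$ time.
\end{theorem}

\section{Point NN Queries amid Lines and Segments}\label{sec:PL}

Let $S$ be a set of $n$ distinct segments, with uniform probability measure $\nu$. We use setting (B) with the roles reversed: segments are the objects and balls are the ranges. Put $\alpha=1+\eps$ and $\beta=1/2+\eps$. Let $k$ be a large constant, let $\theta=k^{-\eps/2}$, and assume that $n$ is large in terms of $k$.

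\paragraph{Data structure.}
Let $T=k^{O(1)}$ be the bound on $|N|$ in Theorem~\ref{thm:cover}. By Lemma~\ref{lem:tools}(i), there is a set $N_0\subseteq S$ of $k^{O(1)}$ segments such that every $N_0$-free ball meets at most $\theta n/T$ segments of $S$. All our schemes use the sample $N_0$. They serve all balls that are not $N_0$-free, since (S1) requires nothing of these.

To apply Lemma~\ref{lem:complete}, it therefore suffices to consider a probability measure $\mu$ on $N_0$-free balls. Apply Theorem~\ref{thm:cover} to $\mu$ and $\nu$. Let $E$ be the set of all segments that are outside $G$ or meet a ball of $N$. By (C0), and because $N\subseteq\supp\mu$, we have $\nu(E)\le2\theta$.

Cut each $G_F$ into at most $1+2\nu(G_F)/\omega_F^2$ \emph{pieces}, each of $\nu$-measure at most $\omega_F^2$. This can be done with level sets of a linear function that is injective on $S$, since $1/n\le\omega_F^2/2$. The scheme consists of the pair $(E,\text{all balls})$ and of the pairs $(P,F)$, where $P$ is a piece of $G_F$. Its size is $k^{O(1)}$, and (S1) follows from (C1).

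\paragraph{Analysis.}
Averaging (C3) over $\nu$ gives $\sum_F\nu(G_F)\,\omega_F^\eps\le\theta$. The sum in (S2) is therefore at most
\[
\nu(E)+\sum_F\nu(G_F)\,\omega_F^{2\eps}\le3\theta .
\]
For a ball $x$, let $c(x)$ be the sum of $\nu(P)^\beta$ over the pairs $(P,F)$ with $x\in F$. Using $\mu(F)\le\omega_F$ and (C2), the $\mu$-average of $c(x)$ is at most
\[
\sum_F\omega_F\Bigl(1+\frac{2\nu(G_F)}{\omega_F^2}\Bigr)\omega_F^{1+2\eps}
=\sum_F\omega_F^{2+2\eps}+2\sum_F\nu(G_F)\,\omega_F^{2\eps}\le3\theta .
\]
So the balls with $c(x)\le6\theta$ have $\mu$-measure at least $1/2$. They form a Boolean combination of the sets $F$. Serve these balls, and remove all other balls from the second members of the pairs. The sum in (S3) is now at most $6\theta+(2\theta)^{1/2}$ for every ball.

Lemma~\ref{lem:complete} gives a complete scheme of cost $O(\theta^{1/2}\log k)$, which is at most $1/4$ for large $k$. We build the tree of Lemma~\ref{lem:tree}.

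\paragraph{Query procedure.}
For a query point $q$, at a node $v$, continue the search with the open ball of radius $\dist(q,N_v)$ centered at $q$. If this radius is $0$, stop. As before, the closest of the sample segments examined is a nearest neighbor.

\begin{theorem}\label{thm:PL}
A set of $n$ lines or segments in $\reals^3$ can be preprocessed, in $O^*(n)$ expected time, into a data structure of size $O^*(n)$ that returns a line or segment nearest to a query point in $O^*(n^{1/2})$ time.
\end{theorem}

\section{Segment NN Queries amid Segments}\label{sec:SS}

Let $S$ be a set of $n$ bounded segments. We first show how to report the segments that meet a query set $\Lambda$, the open $\rho$-neighborhood of a segment. The idea is to replace the endpoints by cell boundaries, in the spirit of~\cite{AAEKS,ES}. We use two known results about semi-algebraic ranges of constant complexity.
\begin{itemize}
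\item For a constant $r$, a multiset of $n$ points in $\reals^3$ can be split in $O(n)$ time into $O(r)$ parts of size at most $n/r$, each enclosed in a cell of constant complexity, so that every range crosses $O^*(r^{2/3})$ cells~\cite{AM}.
\item Points in $\reals^4$ can be preprocessed, in $O^*(n)$ expected time and space, so that the $t$ points in a range are reported in $O^*(n^{3/4})+O(t)$ time~\cite{AMS,MP}.
\end{itemize}

\paragraph{Data structure and query procedure.}
Build a partition tree on the first endpoints of the segments, with $r$ a large constant. A query reports all segments of a part whose cell lies inside $\Lambda$, and recurses in the cells that $\Lambda$ crosses. For a cell disjoint from $\Lambda$, it passes to a second-level tree, built and searched in the same way on the second endpoints of that part.

What remains is a set of segments with endpoints in two cells $\Delta$ and $\Delta'$, both disjoint from $\Lambda$. Let $\ell$ be the line supporting such a segment. Extend the segment by the connected components of $\ell\cap\Delta$ and $\ell\cap\Delta'$ that contain its respective endpoints. This does not change whether it meets $\Lambda$. Split the set into $O(1)$ groups according to the ranks of these two components along $\ell$. Within a group, the extended segment is determined by $\ell$. So meeting $\Lambda$ is a condition of constant complexity on the four parameters of $\ell$, and the third level is a range-reporting structure in $\reals^4$.

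\paragraph{Analysis.}
The storage is $O^*(n)$. Apart from the output size, the query time at level $i=1,2$ satisfies
\[
Q_i(n)\le O^*(r^{2/3})\,Q_i(n/r)+O(r)\,Q_{i+1}(n),\qquad Q_3(n)=O^*(n^{3/4}),
\]
so $Q_1(n)=O^*(n^{3/4})$.

For NN queries, build this structure on nested random samples $S_0\subset S_1\subset\dots\subset S$ of doubling sizes. Given the nearest neighbor in $S_i$, report the segments of $S_{i+1}$ that are strictly closer. By the $\eps$-net theorem, with high probability there are $O(\log n)$ of them, simultaneously for all $i$ and all queries.

\begin{theorem}\label{thm:SS}
A set of $n$ segments in $\reals^3$ can be preprocessed, in $O^*(n)$ expected time and space, so that, with high probability, every segment NN query takes $O^*(n^{3/4})$ time.
\end{theorem}

\section{Closest Pair between Points and Lines}\label{sec:CP}

Given $m$ points and $n$ lines or segments, store the points in the structure of Theorem~\ref{thm:trade} and query it with each line or segment. This takes $O^*(s+nm/s^{1/2})$ expected time, for $m\le s\le m^2$. Choose $s=(mn)^{2/3}$ if $m^{1/2}\le n\le m^2$. Choose $s=m$ for smaller $n$, and $s=m^2$ for larger $n$.

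\begin{theorem}
The closest pair between $m$ points and $n$ lines or segments in $\reals^3$ can be computed in $O^*(m^{2/3}n^{2/3}+m+n)$ expected time.
\end{theorem}

\section{Conclusion}

For line queries amid points, for point queries amid lines with near-linear storage, and for the closest point--line pair, the bounds in $\reals^3$ now match the planar ones up to $n^\eps$ factors. Improving any of these exponents would improve the planar bound as well. We have not addressed the fast-query regime for point queries amid lines, which is also raised in~\cite{AES}. Two further questions remain.
\begin{enumerate}[(i)]
\item Can the query time in Theorem~\ref{thm:LP} be made polylogarithmic, or the storage in Theorem~\ref{thm:PL} linear? Our queries branch at every level, and our subsets overlap.
\item Can line NN queries amid lines be answered in $O^*(1)$ time with substantially less than $n^4$ storage? This problem includes detecting intersections between lines in $\reals^3$, and we know of no layered system for it.
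\end{enumerate}

\end{document}
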